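\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{On the small data theorem for the critical dissipative
quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}:
Constantin, C\'ordoba and Wu proved that the critical dissipative
quasi-geostrophic (QG) equation has a unique global classical solution, with
non-increasing $H^2$ norm, if the initial data lies in $H^2$ and is small in
$L^\infty$. We give an elementary, self-contained proof. The nonlinear term is
estimated by differentiating a high-pass filter with respect to its scale. The
solution is the limit of the ordinary Galerkin approximations, whose violation
of the maximum principle is paid for by the dissipation. No singular integral
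estimate, Gagliardo--Nirenberg inequality, local existence theory for the PDE,
or compactness argument is needed.

\vspace{.3in}
\noindent AMS classification scheme numbers: 35Q35, 35Q86, 86A10

\section{Introduction}

How much analysis does it take to show that a small solution of the critical
QG equation stays smooth? The equation is a dissipative version of the model
studied in \cite{CMT}. It reads
\begin{equation}\label{qg}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda\theta=0,\qquad
u=R^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,
\end{equation}
where $\kappa>0$, $\Lambda=(-\Delta)^{1/2}$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. It is posed on the periodic box
$\Omega=[0,2\pi]^2$, for real functions of mean zero, with
\begin{equation}\label{init}
\theta(\cdot,0)=\theta_0 .
\end{equation}

Constantin, C\'ordoba and Wu \cite{CCW} showed that for $\theta_0\in H^2$ with
$\|\theta_0\|_{L^\infty}\le c_\infty\kappa$ there is a unique global solution,
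and that $\|\theta(t)\|_{H^2}\le\|\theta_0\|_{H^2}$. The size of $\theta_0$ in
$H^2$ is unrestricted. Their proof combines the $L^p$ boundedness of the Riesz
transforms, fractional Gagliardo--Nirenberg inequalities obtained by complex
interpolation, Resnick's $L^p$ maximum principle \cite{R}, and a local
well-posedness theory in $H^2$ that is taken as known.\footnote{One inequality
in the arXiv version of \cite{CCW},
$\|\nabla\theta\|_{L^3}\le C\|\theta\|_{L^\infty}^{7/9}
\|\Lambda^{5/2}\theta\|_{L^2}^{2/9}$, fails for $\theta=\cos nx_1$ with $n$
large. The argument is repaired by using the H\"older exponents
$(5,\frac52,\frac52)$ in place of $(3,3,3)$.}
Other small data theorems followed, for example \cite{CL,CC}. Global regularity
for large data was then proved in \cite{KNV} and \cite{CaV}, and again in
\cite{KN,CoV,CTV}. The shortest such proof known to us is Caselli's \cite{Ca},
which propagates a H\"older norm and then a Lipschitz norm, and concludes by
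local existence and a continuation criterion. These works go far beyond
\cite{CCW} as existence results, but their estimates do not give the
monotonicity of the $H^2$ norm.

In Section \ref{sec:2} we prove the theorem of \cite{CCW} from Parseval's
identity and the formula for the Poisson kernel. There are two observations.
The first is that the cubic term in the energy identity can be written as the
integral of its derivative along a high-pass filter made from the Poisson
semigroup. The differentiated factor goes in $L^\infty$, where the Riesz
transform cancels, and the other two go in $L^2$, where it is an isometry. The
second is that the Galerkin truncation error is bounded in $L^\infty$ by
$CN^{-1/4}$ times the rate of dissipation of the $H^2$ energy. Its integral
over all time is therefore small, and the maximum principle survives
truncation. The a priori estimates are then computations with trigonometric
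polynomials, and one $L^2$ inequality gives both convergence and uniqueness.
We also recover the results of \cite{CCW} on decay, analyticity and $H^1$
data. Large data and sub-critical dissipation are not considered.

Several ideas are borrowed. The energy method and the role of the maximum
principle are those of \cite{CCW}. Placing the lowest frequency in $L^\infty$
is the principle of the paraproduct \cite{B}. Semigroups were used to prove
interpolation inequalities by Ledoux \cite{Le}, and harmonic extensions to
estimate trilinear forms by Lenzmann and Schikorra \cite{LS}. Caselli \cite{Ca}
treats the QG velocity with the Poisson semigroup and the identity
$\Lambda R^\perp=\nabla^\perp$, as we do. Approximate maximum principles for
spectral truncations of other equations appear in numerical analysis; see Li
\cite{Li}. What we add is the short proof of Theorem \ref{apr} and its coupling
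with the Galerkin scheme.

We close this section with notation. Integrals over $\Omega$ are normalized to
have total mass one, $f=\sum_{k\in{\mathbf Z}^2\setminus\{0\}}\widehat
f(k)e^{ik\cdot x}$, and
\[
\|f\|^2=\|f\|_{L^2}^2=\sum|\widehat f(k)|^2,\qquad
\|f\|_{H^s}=\|\Lambda^sf\|,\qquad \|f\|_\infty=\|f\|_{L^\infty}.
\]
We have $|\widehat u(k)|=|\widehat\theta(k)|$ and $\nabla\cdot u=0$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{emb}
\|f\|_\infty\le\sum|\widehat f(k)|\le C_s\|f\|_{H^s}\qquad(s>1).
\end{equation}
The operator $P_z=e^{-z\Lambda}$, $z>0$, is convolution over ${\mathbf R}^2$
with the Poisson kernel $p(x,z)=\frac{1}{2\pi}z(|x|^2+z^2)^{-3/2}$, which is
positive and has integral one \cite[Ch.~III]{St}. If $D^n$ is a partial
derivative of order $n$ in $(x,z)$, then $D^np$ is homogeneous of degree $-2-n$
and is $O(|x|^{-3})$ at $z=1$. Hence
\begin{equation}\label{poi}
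\|P_zf\|_\infty\le\|f\|_\infty,\qquad
\|D^nP_zf\|_\infty\le Cz^{-n}\|f\|_\infty ,
\end{equation}
with $C$ depending only on $n$.

\section{Global existence}\label{sec:2}

By a solution of (\ref{qg}), (\ref{init}) we mean a function
$\theta\in L^\infty_{\rm loc}([0,\infty);H^2)$ such that
\begin{equation}\label{sol}
\theta(t)=\theta_0-\int_0^t(u\cdot\nabla\theta+\kappa\Lambda\theta)\,ds
\qquad\mbox{in $L^2$, for all $t\ge0$.}
\end{equation}
The first result is the a priori bound on the nonlinear term.

\begin{thm}\label{apr}
For each integer $m\ge1$ there is a constant $C_m$ such that every real
trigonometric polynomial $\theta$ of mean zero satisfies, with
$u=R^\perp\theta$,
\begin{equation}\label{cubic}
\left|\int\Lambda^{2m}\theta\,(u\cdot\nabla\theta)\,dx\right|
\le C_m\|\theta\|_\infty\|\theta\|_{H^{m+1/2}}^2 .
\end{equation}
\end{thm}

\noindent{\it Proof.}\quad
The integral is a finite sum of terms
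$\int\partial^\beta\theta\,\partial^\beta(u\cdot\nabla\theta)\,dx$ with
$|\beta|=m$. Expand by the Leibniz rule. The term with no derivative on $u$ is
$\frac12\int u\cdot\nabla(\partial^\beta\theta)^2dx=0$. Each of the others has
the form $\int f_1f_2f_3\,dx$, where $f_i$ is a derivative of order $a_i$ of
$\theta$, $u_1$ or $u_2$, and
\begin{equation}\label{orders}
1\le a_i\le m,\qquad a_1+a_2+a_3=2m+1 .
\end{equation}
Let $Q_z=(I-P_z)^m$. Since $Q_0f_i=0$ and $Q_zf_i\to f_i$ as $z\to\infty$,
\begin{equation}\label{ftc}
\int f_1f_2f_3\,dx=\int_0^\infty\!\!\int
\partial_z\bigl(Q_zf_1\,Q_zf_2\,Q_zf_3\bigr)\,dx\,dz .
\end{equation}

We need one bound in $L^\infty$ and one in $L^2$. For the first, note that
\[
\partial_zQ_z=m(I-P_z)^{m-1}\Lambda P_z,\qquad
\Lambda P_z\theta=-\partial_zP_z\theta,\qquad
\Lambda P_zu=\nabla^\perp P_z\theta .
\]
Thus $\Lambda P_zf_i$ is, up to sign, a derivative of order $a_i+1$ of
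$P_z\theta$, and (\ref{poi}) gives
\begin{equation}\label{inf}
\|\partial_zQ_zf_i\|_\infty\le Cz^{-1-a_i}\|\theta\|_\infty .
\end{equation}
For the second, put $\sigma_i=m+\frac12-a_i$, so that $0<\sigma_i<m$. Parseval's
identity, the substitution $r=z|k|$ and the bound
$|\widehat f_i(k)|\le|k|^{a_i}|\widehat\theta(k)|$ give
\begin{equation}\label{two}
\int_0^\infty\frac{\|Q_zf_i\|^2}{z^{1+2\sigma_i}}\,dz
=\|f_i\|_{H^{\sigma_i}}^2\int_0^\infty\frac{(1-e^{-r})^{2m}}{r^{1+2\sigma_i}}\,dr
\le C\|\theta\|_{H^{m+1/2}}^2 .
\end{equation}
By (\ref{orders}), $a_1=\sigma_2+\sigma_3$. So the part of (\ref{ftc}) in which
$\partial_z$ falls on the first factor is at most
\[
C\|\theta\|_\infty\int_0^\infty
\frac{\|Q_zf_2\|}{z^{1/2+\sigma_2}}\,\frac{\|Q_zf_3\|}{z^{1/2+\sigma_3}}\,dz
\le C\|\theta\|_\infty\|\theta\|_{H^{m+1/2}}^2
\]
in absolute value, by (\ref{inf}), Cauchy--Schwarz and (\ref{two}). The other
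two parts follow by permuting the indices. \qed

From now on $K=\max(C_1,C_2)$ and $c_\infty=1/(4K)$. The next statement is the
main theorem of \cite{CCW}.

\begin{thm}\label{main}
Let $\theta_0\in H^2$ and $\|\theta_0\|_\infty\le c_\infty\kappa$. Then
(\ref{qg}), (\ref{init}) has exactly one solution. For all $t\ge0$ it satisfies
$\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$ and
\begin{equation}\label{bdd}
\|\theta(t)\|_{H^m}^2+\kappa\int_0^t\|\theta\|_{H^{m+1/2}}^2\,ds
\le\|\theta_0\|_{H^m}^2,\qquad m=0,1,2 .
\end{equation}
The solution is $C^\infty$ for $t>0$, hence classical. It belongs to
$C([0,\infty);H^2)$, and its $H^2$ norm is non-increasing.
\end{thm}

\noindent{\it Proof.}\quad
Let $\Pi_N$ be the projection on the modes $|k|\le N$. The Galerkin
approximation $\theta_N=\Pi_N\theta_N$ is defined by
$\theta_N(0)=\Pi_N\theta_0$, $u_N=R^\perp\theta_N$ and
\begin{equation}\label{gal}
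\partial_t\theta_N+u_N\cdot\nabla\theta_N+\kappa\Lambda\theta_N=r_N,\qquad
r_N=(I-\Pi_N)(u_N\cdot\nabla\theta_N).
\end{equation}
This is a finite system of ODEs along which $\|\theta_N\|$ does not increase,
so $\theta_N$ exists for all $t\ge0$. The error $r_N$ is orthogonal to
$\Lambda^{2m}\theta_N$. Therefore, by Theorem \ref{apr},
\begin{equation}\label{en}
\frac12\frac{d}{dt}\|\theta_N\|_{H^m}^2
+\bigl(\kappa-K\|\theta_N\|_\infty\bigr)\|\theta_N\|_{H^{m+1/2}}^2\le0,
\qquad m=0,1,2
\end{equation}
(for $m=0$ the cubic term vanishes). Evaluating (\ref{gal}) at an extremum, as
in Appendix A, we also have
\begin{equation}\label{mp}
\|\theta_N(t)\|_\infty\le\|\Pi_N\theta_0\|_\infty+\int_0^t\|r_N\|_\infty\,ds .
\end{equation}

{\it The truncation error.} Let $W_N=\sum|k|^{5/4}|\widehat\theta_N(k)|$. By
(\ref{emb}),
\[
\|\nabla\theta_N\|_\infty\le W_N\le C\|\theta_N\|_{H^{5/2}} .
\]
If $j,k\ne0$ and $|j+k|>N$, then $2|j||k|\ge|j|+|k|>N$. Hence
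\begin{equation}\label{err}
\begin{split}
\|r_N\|_\infty&\le\sum_{|j+k|>N}|\widehat\theta_N(j)|\,|k|\,|\widehat\theta_N(k)|\\
&\le(2/N)^{1/4}W_N^2\le C_0N^{-1/4}\|\theta_N\|_{H^{5/2}}^2 .
\end{split}
\end{equation}

{\it Uniform bounds.} Set
\[
\epsilon_N=\|\theta_0-\Pi_N\theta_0\|_\infty
+C_0\kappa^{-1}N^{-1/4}\|\theta_0\|_{H^2}^2 .
\]
This tends to zero by (\ref{emb}). We consider only $N$ with
$\epsilon_N<c_\infty\kappa$, so that $\|\theta_N(0)\|_\infty<2c_\infty\kappa$.
Suppose that $\|\theta_N\|_\infty\le2c_\infty\kappa=\kappa/(2K)$ on $[0,T]$.
On this interval (\ref{en}) becomes
\begin{equation}\label{en2}
\frac{d}{dt}\|\theta_N\|_{H^m}^2+\kappa\|\theta_N\|_{H^{m+1/2}}^2\le0,
\qquad m=0,1,2 .
\end{equation}
In particular
$\kappa\int_0^T\|\theta_N\|_{H^{5/2}}^2\,dt\le\|\theta_0\|_{H^2}^2$. Then
(\ref{err}) and (\ref{mp}) give
\begin{equation}\label{sup}
\int_0^T\|r_N\|_\infty\,dt\le\epsilon_N,\qquad
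\sup_{[0,T]}\|\theta_N\|_\infty\le\|\theta_0\|_\infty+\epsilon_N<2c_\infty\kappa .
\end{equation}
So $\|\theta_N\|_\infty$ can never reach $2c_\infty\kappa$, and (\ref{en2}) and
(\ref{sup}) hold for every $T$. Consequently
\begin{equation}\label{W}
\int_0^TW_N\,dt\le A_T:=C(T/\kappa)^{1/2}\|\theta_0\|_{H^2}.
\end{equation}

{\it Convergence and uniqueness.} Let $\vartheta$ be either another
approximation $\theta_M$, with error $r=r_M$, or any solution of (\ref{qg}),
(\ref{init}), with $r=0$. The difference $w=\vartheta-\theta_N$ obeys
\[
\partial_tw+R^\perp\vartheta\cdot\nabla w+\kappa\Lambda w
=-R^\perp w\cdot\nabla\theta_N+r-r_N ,
\]
and every term lies in $L^\infty(0,T;L^2)$ by (\ref{emb}). Pairing with $w$
gives
\[
\frac12\frac{d}{dt}\|w\|^2\le W_N\|w\|^2+(\|r\|+\|r_N\|)\|w\| .
\]
By Gronwall's inequality, (\ref{sup}) and (\ref{W}),
\begin{equation}\label{cauchy}
\sup_{[0,T]}\|w\|\le e^{A_T}\Bigl(\|w(0)\|+\epsilon_N+\int_0^T\|r\|\,dt\Bigr).
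\end{equation}
Taking $\vartheta=\theta_M$ shows that $(\theta_N)$ is Cauchy in
$C([0,T];L^2)$. Call the limit $\theta$. Taking $\vartheta$ to be a solution
shows that $\vartheta=\theta$, which is uniqueness.

The $\theta_N$ are uniformly bounded in $H^2$, so they converge in
$C([0,T];H^{3/2})$ as well. Thus $\theta_N$ and $u_N$ converge uniformly, and
$\nabla\theta_N$ and $\Lambda\theta_N$ converge in $C([0,T];L^2)$. Integrating
(\ref{gal}) in time and letting $N\to\infty$ gives (\ref{sol}). The $L^\infty$
bound follows from (\ref{sup}), and (\ref{bdd}) follows from (\ref{en2}) and
Fatou's lemma. The regularity assertions come from one more use of (\ref{W}),
given in Appendix B. \qed

\begin{thm}
The solution of Theorem \ref{main} satisfies
\[
\|\theta(t)\|_{H^2}^2\le e^{-ct}\|\theta_0\|_{H^2}^2,\qquad
c=2(\kappa-K\|\theta_0\|_\infty)\ge\tfrac32\kappa .
\]
\end{thm}

\noindent{\it Proof.}\quad
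Insert (\ref{sup}) and $\|\theta_N\|_{H^{5/2}}\ge\|\theta_N\|_{H^2}$ in
(\ref{en}) with $m=2$, integrate, and let $N\to\infty$. \qed

Since $K<c_\infty^{-1}$, this includes the rate
$2(\kappa-c_\infty^{-1}\|\theta_0\|_\infty)$ stated in \cite{CCW}. For
analyticity we follow \cite{CCW} in using the exponential weights of Foias and
Temam \cite{FT}. All the sums are now finite, so no further regularization is
required.

\begin{thm}
For the solution of Theorem \ref{main} there is a time $t_0>0$ such that, for
$t>t_0$, the function $\theta(\cdot,t)$ extends holomorphically to the strip
$\{x+iy:|y|<\frac{\kappa}{2}(t-t_0)\}$ and is bounded there by $\kappa/4$.
\end{thm}

\noindent{\it Proof.}\quad
By (\ref{en2}), $\|\theta_N(t)\|_{H^2}^2\le e^{-\kappa t}\|\theta_0\|_{H^2}^2$.
So by (\ref{emb}) there is a $t_0$, independent of $N$, with
$\sum|\widehat\theta_N(k,t_0)|\le\kappa/4$. For $t\ge t_0$ the functions
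$b_k=e^{\kappa(t-t_0)|k|/2}|\widehat\theta_N(k,t)|$ are locally Lipschitz.
Because $|j+k|\le|j|+|k|$, they satisfy
\[
b_l'+\frac{\kappa}{2}|l|\,b_l\le\sum_{j+k=l}b_j\,|k|\,b_k
\]
almost everywhere. Their sum $Y$ therefore obeys
$Y'\le(Y-\frac{\kappa}{2})\sum|k|b_k$, and it stays at most $\kappa/4$. In the
limit,
\[
\sum e^{\kappa(t-t_0)|k|/2}|\widehat\theta(k,t)|\le\kappa/4 ,
\]
so the Fourier series of $\theta$ provides the extension. \qed

The same constant $c_\infty$ serves for data with only one derivative.

\begin{thm}
If $\theta_0\in H^1$ and $\|\theta_0\|_\infty\le c_\infty\kappa$, then
(\ref{qg}), (\ref{init}) has a global weak solution satisfying (\ref{bdd}) with
$m=1$.
\end{thm}

\noindent{\it Proof.}\quad
Let $\theta^\delta$ be the solution with data $P_\delta\theta_0$ given by
Theorem \ref{main}. These solutions are uniformly bounded in
$H^1\cap L^\infty$. Hence
$\partial_t\theta^\delta=-\nabla\cdot(u^\delta\theta^\delta)
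-\kappa\Lambda\theta^\delta$ is uniformly bounded in $H^{-1}$, and the
$\theta^\delta$ are equicontinuous in time with values in $L^2$. By the
Arzel\`a--Ascoli theorem, along some sequence $\delta\to0$ they converge in
$C([0,T];L^2)$ for every $T$. Then $u^\delta\theta^\delta$ converges in
$C([0,T];L^1)$, so the limit solves the equation in the sense of distributions.
It inherits the bound by Fatou's lemma. \qed

\section{Appendix A}

We prove (\ref{mp}). The argument at a maximum point is classical; compare
\cite{CC}. If a trigonometric polynomial $f$ attains its maximum at $x_0$, then
$P_zf(x_0)\le f(x_0)$, and so
\[
\Lambda f(x_0)=\lim_{z\to0^+}\frac{f(x_0)-P_zf(x_0)}{z}\ge0 .
\]
Fix $T,\delta>0$ and a choice of sign, and let
\[
\phi(x,t)=\pm\theta_N(x,t)-\int_0^t\|r_N\|_\infty\,ds-\delta t .
\]
Suppose that the maximum of $\phi$ over $\Omega\times[0,T]$ is attained at a
point with $t>0$. At that point $\partial_t\phi\ge0$, $\nabla\theta_N=0$ and
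$\pm\Lambda\theta_N\ge0$. But then (\ref{gal}) gives
$\partial_t\phi\le\pm r_N-\|r_N\|_\infty-\delta<0$, a contradiction. Hence
$\phi\le\|\Pi_N\theta_0\|_\infty$, and we let $\delta\to0$.

\section{Appendix B}

We prove the regularity assertions of Theorem \ref{main} by a standard
time-weighted energy estimate. Fix $m\ge1$, and consider the terms
$\int f_1f_2f_3\,dx$ from the proof of Theorem \ref{apr}, with $\theta_N$ in
place of $\theta$. One factor, say $f_3$, has order $m$. Then $a_1+a_2=m+1$ and
$a_1,a_2\ge1$, so
\[
|j|^{a_1}|k|^{a_2}\le|j|\,|k|^m+|j|^m|k| .
\]
Young's inequality for the convolution of Fourier coefficients gives
$\|f_1f_2\|\le2W_N\|\theta_N\|_{H^m}$. Therefore
\[
\frac{d}{dt}\|\theta_N\|_{H^m}^2+2\kappa\|\theta_N\|_{H^{m+1/2}}^2
\le CW_N\|\theta_N\|_{H^m}^2 .
\]
The quantity $E=t^{2m}\|\theta_N\|_{H^m}^2$ thus satisfies $E(0)=0$ and
\[
E'\le CW_NE+\sum_k\bigl[2m(t|k|)^{2m-1}-2\kappa(t|k|)^{2m}\bigr]
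\,|k|\,|\widehat\theta_N(k)|^2 .
\]
The bracket is bounded above by a constant depending only on $m$ and $\kappa$,
and $\|\theta_N\|_{H^{1/2}}\le\|\theta_0\|_{H^2}$. By (\ref{W}) and Gronwall's
inequality, $E$ is bounded on $[0,T]$ uniformly in $N$.

As $m$ is arbitrary, $\theta_N\to\theta$ in $C([\tau,T];H^s)$ for all $s$ and
all $0<\tau<T$. The equation then yields time derivatives of every order, so
$\theta$ is $C^\infty$ for $t>0$. The function $\|\theta(t)\|_{H^2}$ is the
pointwise limit of the non-increasing functions $\|\theta_N(t)\|_{H^2}$, so it
is non-increasing. Finally, as $t\to0$ we have $\theta(t)\to\theta_0$ in $L^2$
and $\|\theta(t)\|_{H^2}\le\|\theta_0\|_{H^2}$. These two facts force
convergence in $H^2$.

\end{document}
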